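\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\AbGb}{\Ab/\Gb}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Abgen}{\Ab_{\gen}}
\newcommand{\Abirr}{\Ab_{\mathrm{irr}}}
\newcommand{\AbH}{\Ab_{[H]}}
\newcommand{\Abfull}{\Ab_{[H]}^{\,\mathrm{full}}}
\newcommand{\LG}{\mathbf G}
\newcommand{\hol}{\mathbf H}
\newcommand{\bz}{\mathbf B}
\newcommand{\Pf}{\mathcal P}
\newcommand{\hg}{\mathcal{HG}}
\newcommand{\qg}{\overline g}
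\newcommand{\cc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\J}{\mathrm j}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{The Gribov Problem for Generalized Connections:\\
All Structure Groups, All Strata,\\ and Measurable Gauge Fixings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischhack conjectured that the generic stratum of the space of generalized
connections is a nontrivial bundle for every non-abelian compact Lie group $\LG$.
We prove this, also for disconnected $\LG$, as part of a dichotomy for all strata.
The stratum with holonomy centralizer $H$ is trivial if $H$ is its own normalizer.
Otherwise it has not even a Borel measurable gauge fixing, and exactly continuum
many local gauge fixings are needed to cover it. In the latter case a gauge fixing
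whose individual parallel transports are Borel functions exists if and only if the
continuum hypothesis holds. On the other hand, every stratum is almost globally
trivial for every Radon measure, and there is one global gauge fixing that is
measurable for all Radon measures. Finally, for connected non-abelian $\LG$ and
$k\geq2$, the generic stratum of $\LG^k$ is trivial if and only if $k=2$ and $\LG$
is a direct product of copies of $U(1)$, $SU(2)$ and $SO(3)$.
\end{abstract}

{\small
\begin{center}
{\bf Keywords}\\[1ex]
Gribov Problem, Generalized Connections, Orbit Types, Measurable Sections\\[2ex]
{\bf MSC 2020}\\[1ex]
81T13 (Primary) 55R10, 54C65, 28C15, 03E50 (Secondary)
\end{center}}

\section{Introduction}
To fix a gauge is to select one connection from each gauge orbit. Gribov
\cite{Gribov} found that the Coulomb condition fails to do so, and Singer
\cite{Singer} showed that for $SU(N)$ over $S^4$ no continuous selection exists at
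all, even among the irreducible connections.

The corresponding problem for the compact space $\Ab$ of generalized connections
\cite{AI,AL} was taken up by Fleischhack \cite{F}. He proved that the generic stratum
$\Abgen$ is a principal bundle, which is trivial for abelian structure groups $\LG$
and nontrivial for simply connected $\LG$ with nontrivial center. He also covered
$\Abgen$ by trivializations of full Ashtekar-Lewandowski measure. This last result
was carried over in \cite{Fsupp} to the two-dimensional Yang-Mills measure, which is
singular with respect to the former. Groups such as $SO(N)$ and $E_8\times E_8$ were
left open in \cite{F}. It was conjectured there that $\Abgen$ is nontrivial for every
non-abelian $\LG$, and it was asked whether this is so for the irreducible
connections, and for the generic part of some finite power $\LG^k$.

The obstruction in \cite{F} is a fundamental group, computed from a codimension
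estimate in $\LG^k$; this idea is credited there to Schwachh\"ofer. The closest later
work we know of concerns character varieties of free groups. Florentino, Lawton and
Ramras \cite{FLR} computed homotopy groups of the irreducible locus for $U(N)$,
$SU(N)$ and their complexifications, and Gu\'erin, Lawton and Ramras \cite{GLR}
treated the smooth locus for connected complex reductive groups. Such methods lend
themselves to continuous gauge fixings on $\LG^k$ for connected $\LG$, and we use
them for that purpose. They cannot exclude measurable gauge fixings, because on
$\LG^k$ a Borel gauge fixing always exists \cite[Theorem 12.16]{Kechris}. Our main
obstruction has a different origin: there are uncountably many independent loops.

\subsection{Preliminaries}
We use the framework of \cite{Fstrat,Fhyph}. Let $M$ be a connected, second countable
manifold of dimension at least two with base point $m$. Let $\LG$ be a compact Lie
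group, \emph{not necessarily connected}, with identity $e$ and center $Z$.
Centralizers and normalizers in $\LG$ are written $Z(\cdot)$ and $N(\cdot)$. For a
family $x$ of elements of $\LG$, we write $x\circ g$ for the entrywise conjugate
$g^{-1}xg$. We put $\cc=2^{\aleph_0}$ and work in ZFC.

A path is a finite product of non-self-intersecting edges of a fixed smoothness class,
taken modulo reparametrization and retracing. The paths form the groupoid $\Pf$, and
the loops at $m$ form the group $\hg$. Both have cardinality $\cc$. The spaces
$\Ab=\mathrm{Hom}(\Pf,\LG)$ and $\Gb=\LG^M$ are compact in the topology of pointwise
convergence. We write $h_A(\gamma)$ for the parallel transport of $A\in\Ab$ along
$\gamma$. The action of $\qg=(g_p)_{p\in M}\in\Gb$ is
\[
 h_{A\circ\qg}(\gamma)=g_{\gamma(0)}^{-1}\,h_A(\gamma)\,g_{\gamma(1)},
\]
and the projection $\pi:\Ab\to\AbGb$ is open and closed. Elements of $\LG$ are also
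regarded as constant gauge transforms. We fix paths $\gamma_p$ from $m$ to $p$, with
$\gamma_m$ trivial. For $g\in\LG$ let $A^g:=A\circ(h_A(\gamma_p)^{-1}g)_{p\in M}$.
Then, for $\gamma$ running from $p$ to $q$,
\begin{equation}\label{eq:tree}
 h_{A^g}(\gamma)=g^{-1}\,h_A(\gamma_p\gamma\gamma_q^{-1})\,g .
\end{equation}

The holonomy group of $A$ is $\hol_A=h_A(\hg)$. A \emph{Howe subgroup} of $\LG$ is the
centralizer of a subset. For a Howe subgroup $H$ we have $Z(Z(H))=H$, and we put
\begin{align*}
 \AbH&:=\{A\in\Ab\mid Z(\hol_A)\text{ is conjugate to }H\},\\
 \Abfull&:=\{A\in\Ab\mid \hol_A\text{ is conjugate to }Z(H)\}\subseteq\AbH .
\end{align*}
The sets $\AbH$ are the \emph{strata}. For $H=Z$ we obtain the generic stratum
$\Abgen$ and the set $\Abirr$ of \emph{irreducible} connections, those with
$\hol_A=\LG$. We use two elementary facts, both obtained by comparing dimensions and
numbers of components. The centralizer of a subset of $\LG$ is that of some finite
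part of it \cite{Fstrat}, and a closed subgroup contained in one of its conjugates
equals that conjugate. All Radon measures are finite.

\begin{definition}
Let $E\subseteq\Ab$ be $\Gb$-invariant. A \textbf{gauge fixing} on $E$ is a map
$s:\pi(E)\to E$ with $\pi\circ s=\mathrm{id}$. We call it
\begin{itemize}
\item \textbf{Borel} if preimages of open sets are Borel sets of the subspace $\pi(E)$;
\item \textbf{pathwise Borel} (\textbf{pathwise Baire}) if $w\mapsto h_{s(w)}(\gamma)$
is Borel (Baire) measurable for every path $\gamma$.
\end{itemize}
Here the Baire $\sigma$-algebra is generated by the restrictions of the continuous
real functions on $\AbGb$.
\end{definition}

Continuous gauge fixings are Borel. Both Borel and pathwise Baire gauge fixings are
pathwise Borel.

\subsection{Outline of the Paper}
We shall answer five questions. The answers are collected in Theorem \ref{thm:main}.

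\begin{question}
Which strata are globally trivial?
\end{question}
The stratum $\AbH$ is trivial if and only if $N(H)=H$. Since $N(Z)=\LG$, the generic
stratum is trivial only for abelian $\LG$. This is the conjecture of \cite{F}.

\begin{question}
If $N(H)\neq H$, does it help to allow several local gauge fixings, or discontinuous
ones?
\end{question}
One needs continuum many, even if they are only required to be Borel and their domains
are arbitrary invariant Borel sets. The same holds on $\Abfull$, in particular on the
irreducible connections. The proof rests on a zero-one law. We embed an uncountable
power of $Z(H)$ into $\Ab$, and show that each Borel function on such a product is
constant on a ``large'' set. We apply this to the group element that carries a
connection to its selected representative. That element cannot be constant, since it
changes under conjugation by $N(H)\setminus H$.

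\begin{question}
What if only the individual parallel transports have to be measurable?
\end{question}
For $N(H)\neq H$, the existence of a pathwise Borel gauge fixing on $\AbH$ is
equivalent to the continuum hypothesis.

\begin{question}
For which measures is the Gribov problem confined to a null set?
\end{question}
This is so for all Radon measures and on all strata. No comparison with the
Ashtekar-Lewandowski measure is needed. For general Borel measures the statement is
false.

\begin{question}
For connected non-abelian $\LG$, how many loops are needed to see the obstruction to
continuous gauge fixings?
\end{question}
Three always suffice. Two suffice unless $\LG$ is a direct product of copies of
$U(1)$, $SU(2)$ and $SO(3)$. The answer thus depends on more than the Lie algebra: two
loops suffice for $U(2)$, but not for $U(1)\times SU(2)$.

\medskip
Section \ref{sec:triv} describes trivializations. Sections \ref{sec:01} and
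\ref{sec:no} contain the zero-one law and the non-existence results. The existence
results for measurable and almost global gauge fixings follow in Sections
\ref{sec:lex} and \ref{sec:radon}. Section \ref{sec:finite} treats $\LG^k$, with the
groups whose simple factors have rank one deferred to the appendix.

\section{Trivializations of the Strata}\label{sec:triv}
Let $H$ be a Howe subgroup and $\bz_H\subseteq\Gb$ the group of constant $H$-valued
gauge transforms.

\begin{definition}
An invariant set $U\subseteq\AbH$ is \textbf{trivial} if there is an equivariant
homeomorphism $U\to\pi(U)\times(\bz_H\backslash\Gb)$ with first component $\pi$. A
\textbf{local trivialization} is a trivial set that is open in $\AbH$.
\end{definition}

For $H=Z$ this is the notion used in \cite{F}. A trivial set has a continuous gauge
fixing.

\begin{lemma}\label{lem:chi}
An invariant set $U\subseteq\AbH$ is trivial iff there is a continuous map
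$\chi:U\to H\backslash\LG$ with $\chi(A\circ\qg)=\chi(A)g_m$ for all $A$ and $\qg$.
\end{lemma}
\begin{proof}
If $U$ is trivial, compose the second component of the homeomorphism with
$\bz_H\qg\mapsto Hg_m$. Conversely, given $\chi$, let
\[
 \Sigma:=\{A\in U\mid\chi(A)=H\text{ and }h_A(\gamma_p)=e\text{ for all }p\in M\}.
\]
This set is closed in $U$. It meets every orbit, since $\chi(A)=Hg$ implies
$A^{g^{-1}}\in\Sigma$. The stabilizer of $A\in\Sigma$ consists of the constants in
$Z(\hol_A)$. Equivariance gives $Z(\hol_A)\subseteq H$, hence equality, so the
stabilizer is $\bz_H$. If $A$ and $A\circ\qg$ both lie in $\Sigma$, then
$\qg\in\bz_H$. Therefore $\Sigma\to\pi(U)$ and
$\Sigma\times(\bz_H\backslash\Gb)\to U$ are continuous bijections. Both are closed
maps because $\Gb$ is compact.
\end{proof}

Apart from the count, the first item below is known \cite{Fstrat,F}. We include the
short proof because $\LG$ may be disconnected.

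\begin{proposition}\label{prop:triv}
\begin{enumerate}
\item $\AbH$ is the intersection of an open and a closed invariant subset of $\Ab$,
and it is covered by at most $\cc$ local trivializations.
\item If $N(H)=H$, then $\AbH$ is trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item Each orbit in $\AbH$ contains an $A$ with $Z(\hol_A)=H$. Choose finitely many
loops such that the map $\varphi:\Ab\to\LG^k$ given by their holonomies satisfies
$Z(\varphi(A))=H$. An invariant tubular neighbourhood $V$ of the orbit of $\varphi(A)$
retracts equivariantly onto this orbit, which is $H\backslash\LG$. By Lemma
\ref{lem:chi}, $\varphi^{-1}(V)\cap\AbH$ is a local trivialization. As
$\Ab\subseteq\LG^{\Pf}$ has a base of cardinality at most $\cc$, at most $\cc$ of these
sets suffice to cover $\AbH$.

On the union of the open sets $\varphi^{-1}(V)$, every holonomy centralizer is
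contained in a conjugate of $H$. The set of connections whose holonomy centralizer
contains a conjugate of $H$ is closed, since $\LG$ is compact. The intersection of
these two sets is $\AbH$.
\item Put $\chi(A):=Hg$ if $Z(\hol_A)=g^{-1}Hg$. This is well defined because
$N(H)=H$, and it is equivariant. Its graph consists of the pairs $(A,Hg)$ such that
$g^{-1}Hg$ commutes with $\hol_A$, so it is closed. Since $H\backslash\LG$ is compact,
$\chi$ is continuous.\qedhere
\end{enumerate}
\end{proof}

\section{A Zero-One Law}\label{sec:01}

\subsection{Continuum Many Independent Loops}
We need a family of connections of the kind constructed in \cite{Fhyph} and
\cite[Appendix C]{F}.

\begin{lemma}\label{lem:sigma}
There are a set $\Omega$ of cardinality $\cc$, loops $\alpha_j\in\hg$ for
$j\in\Omega$, and a continuous map $\sigma:\LG^\Omega\to\Ab$ such that for all
$x\in\LG^\Omega$ and $g\in\LG$:
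\begin{enumerate}
\item $h_{\sigma(x)}(\alpha_j)=x_j$ for all $j$;
\item $\hol_{\sigma(x)}$ is the abstract group generated by the $x_j$;
\item $\sigma(x\circ g)=\sigma(x)\circ g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a chart with $m=0$ whose image contains the ball of radius $2$. Put
$v_j:=(1,j,0,\ldots,0)$ for $j\in[0,1]$ and $\Omega:=(0,1]$. Let $\alpha_j$ run along
the triangle $0,v_j,v_0,0$.

A finite product $\gamma$ of edges leaves and reaches $m$ only finitely often.
Following $\gamma$, write down the letter $j\in\Omega$ whenever $\gamma$ leaves $m$ and
stays for a while in the segment $[0,v_j]$. Write down $j^{-1}$ whenever it reaches
$m$ in this manner. Other departures and arrivals are ignored. The resulting word does
not depend on the parametrization, is multiplicative under concatenation, and is
inverted when $\gamma$ is reversed. So we get a homomorphism from $\Pf$ to the free
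group over $\Omega$, and it maps $\alpha_j$ to $j$. Define $h_{\sigma(x)}(\gamma)$ by
substituting $x_j$ for $j$ in the word of $\gamma$. All assertions follow from this
description.
\end{proof}

\subsection{Large Subsets of a Product}
Fix an uncountable regular cardinal $\lambda$, and call a set \emph{small} if its
cardinality is less than $\lambda$. Let $\Pi=\prod_{i\in I}L_i$ be a product of
topological spaces with a base point $o\in\Pi$.

\begin{definition}
\begin{itemize}
\item A \textbf{patch} is an element of $\prod_{i\in F}L_i$ for a finite set
$F\subseteq I$, its domain.
\item A \textbf{test} is a family $(u_\xi)_{\xi<\lambda}$ of patches whose domains are
pairwise disjoint and of equal size. A point of $\Pi$ \textbf{passes} the test if it
extends some $u_\xi$.
\item A set $Y\subseteq\Pi$ is \textbf{large} if there are a small set $J\subseteq I$
and a small set $\TT$ of tests such that $Y$ contains every point that agrees with $o$
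on $J$ and passes all tests in $\TT$. We say that $(J,\TT)$ is a \textbf{witness}
for $Y$.
\end{itemize}
\end{definition}

The next lemma yields a two-valued Borel measure in the spirit of Dieudonn\'e's measure
on $\omega_1$. The existence of irregular Borel measures on non-metrizable dyadic
spaces goes back to Peterson \cite{Peterson}. We shall need the explicit form of the
large sets.

\begin{lemma}\label{lem:01}
\begin{enumerate}
\item An intersection of fewer than $\lambda$ large sets is large.
\item If $Y$ is large, there are $x\in\Pi$ and a small $J'\subseteq I$ such that $Y$
contains all points agreeing with $x$ on $J'$.
\item For every Borel set $B\subseteq\Pi$, exactly one of $B$ and $\Pi\setminus B$ is
large.
\item Let $D\subseteq\Pi$, and let $f$ be a Borel map from the subspace $D$ to a second
countable Hausdorff space. Then $f$ is constant on $D\cap Y$ for some large $Y$.
\end{enumerate}
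\end{lemma}
\begin{proof}
\begin{enumerate}
\item Take the union of the witnesses and use that $\lambda$ is regular.
\item Let $(J,\TT)$ be a witness and well-order $\TT$. Choose recursively a patch from
each test whose domain avoids $J$ and the domains chosen before. This is possible since
a small set meets fewer than $\lambda$ domains of a test. Let $J'$ be the union of $J$
and the chosen domains. Let $x$ extend the chosen patches and equal $o$ elsewhere.
\item By the first two items, $B$ and its complement cannot both be large, and the sets
for which one of them is large form a $\sigma$-algebra. So let $B$ be open, and assume
that its complement is not large. Then for each small $J$ some point of $B$ agrees with
$o$ on $J$. Hence we can choose, for $\xi<\lambda$, points $x^\xi$ and finite sets
$F_\xi\subseteq I$ such that
\begin{itemize}
\item $x^\xi$ agrees with $o$ on $\bigcup_{\eta<\xi}F_\eta$;
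\item every point agreeing with $x^\xi$ on $F_\xi$ lies in $B$.
\end{itemize}
By the $\Delta$-system lemma \cite[Chapter II, \S1]{Kunen}, there are a finite set $R$
and $\lambda$ many indices for which the $F_\xi$ have equal size and pairwise
intersection $R$. Discard the least of these indices. For the others, $x^\xi$ agrees
with $o$ on $R$. The restrictions of these $x^\xi$ to $F_\xi\setminus R$ form a test
$T$, and $(R,\{T\})$ is a witness for $B$.
\item For each $O$ in a countable base write $f^{-1}(O)=D\cap B_O$ with $B_O$ Borel in
$\Pi$. Select the large one of $B_O$ and $\Pi\setminus B_O$, and let $Y$ be the
intersection of the selected sets. No $O$ separates two values of $f$ on $D\cap Y$.
\qedhere
\end{enumerate}
\end{proof}

A first application concerns the question in \cite[Appendix C]{F} about the topological
nature of $\Abirr$.

\begin{corollary}
If $\dim\LG>0$, then $\Abirr$ is not a Borel set.
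\end{corollary}
\begin{proof}
Take $\Pi=\LG^\Omega$ with base point $(e)_j$ and $\lambda=\aleph_1$. By Lemma
\ref{lem:01}(2), each large set contains a point whose entries exhaust $\LG$, and also
a point whose entries generate a countable group. So neither $\sigma^{-1}(\Abirr)$ nor
its complement is large.
\end{proof}

\section{Non-Existence of Borel Gauge Fixings}\label{sec:no}
In this section $H$ is a Howe subgroup with $N(H)\neq H$.

\subsection{Choice of the Products}\label{ssec:setup}
Let $K:=Z(H)$. Then $Z(K)=H$, and $N(H)$ normalizes $K$. Choose a tuple $a\in K^r$ with
$Z(a)=H$, and put $L:=K^r$. We write $e$ also for the identity of $\LG^r$. Since
$H\neq\LG$, we have $a\neq e$.

Identify $\Omega$ with $I\times\{1,\ldots,r\}$, where $I$ is the disjoint union of two
sets $I_0$ and $I_1$ of cardinality $\cc$. Lemma \ref{lem:sigma} gives continuous maps
$\sigma:L^I\to\Ab$ and $\varphi_i:\Ab\to\LG^r$, the latter recording the holonomies of
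the loops $\alpha_{(i,1)},\ldots,\alpha_{(i,r)}$. They satisfy
\begin{equation}\label{eq:phi}
 \varphi_i(\sigma(x)\circ\qg)=x_i\circ g_m .
\end{equation}
Let $D$ be the set of $x\in L^I$ whose entries generate $K$ as an abstract group. It is
invariant under $N(H)$, and $\sigma(D)\subseteq\Abfull$.

We would like to apply the zero-one law to the gauge transform that leads from
$\sigma(x)$ to its selected representative. But this transform is found by comparing
two points of $\Ab$, and a pair of Borel maps into a non-metrizable space need not be
jointly Borel. We therefore pass to subproducts on which it can be read off from the
representative alone.

Let $\lambda\leq\cc$ be regular and uncountable. We consider families
$(F_\beta)_{\beta<\lambda^+}$ of subsets of $I_0$, together with points
$o^\beta\in L^I$, of two kinds.
\begin{enumerate}
\item[(a)] Each $F_\beta$ has cardinality $\lambda$, the pairwise intersections are
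small, and $o^\beta_i=e$ for all $i$. Such a family always exists, because a regular
cardinal $\lambda$ has $\lambda^+$ almost disjoint subsets of cardinality $\lambda$
\cite[Chapter II, \S1]{Kunen}.
\item[(b)] The $F_\beta$ are distinct singletons, and $o^\beta$ equals $a$ on $F_\beta$
and $e$ elsewhere. Such a family exists if $\lambda^+\leq\cc$.
\end{enumerate}
In both cases let
\[
 \Pi_\beta:=\{x\in L^I\mid x_i\in\{e,a\}\text{ for all }i\in F_\beta\},
\]
regarded as a product with base point $o^\beta$. We note two properties.
\begin{itemize}
\item The set of $x\in\Pi_\beta$ with $x_i=a$ for some $i\in F_\beta$ is large. In case
(a) this condition is a test, and in case (b) the pair $(F_\beta,\varnothing)$ is a
witness.
\item $D$ meets every large subset of $\Pi_\beta$. Indeed, Lemma \ref{lem:01}(2) leaves
$\cc$ coordinates in $I_1$ free, and we can let their entries exhaust $K$.
\end{itemize}

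\subsection{Comparison of Two Products}
The second step of the following proof is the classical free-set argument for set
mappings, going back to Sierpi\'nski and Kuratowski.

\begin{lemma}\label{lem:glue}
Let $\Lambda\subseteq\lambda^+$ have cardinality $\lambda^+$, and let
$Y_\beta\subseteq\Pi_\beta$ be large for every $\beta\in\Lambda$. Then there are
$\beta\neq\delta$ in $\Lambda$ with this property: for each $g\in N(H)$ there is an
$x\in D$ with $x\in Y_\beta$ and $x\circ g\in Y_\delta$.
\end{lemma}
\begin{proof}
Let $(J_\beta,\TT_\beta)$ be a witness for $Y_\beta$.
\begin{enumerate}
\item \emph{Blocking indices.}
Say that $\delta$ blocks a test if fewer than $\lambda$ of its patches have domain
disjoint from $F_\delta$. A test whose domains have size $d$ is blocked by at most $d$
indices. For if $\delta_0,\ldots,\delta_d$ were distinct blocking indices, then all but
fewer than $\lambda$ of the domains would meet each of
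$F_{\delta_0},\ldots,F_{\delta_d}$ and avoid their pairwise intersections. Such a domain
has more than $d$ elements.

It follows that for each $\beta\in\Lambda$ the set
\[
 C_\beta:=\{\delta\in\Lambda\mid\delta\text{ blocks a test in }\TT_\beta,
 \text{ or }F_\delta\subseteq J_\beta\}
\]
is small. (The second alternative can occur only in case (b).)

\item \emph{Choice of $\beta$ and $\delta$.}
Take $\Lambda'\subseteq\Lambda$ of cardinality $\lambda$. The set
$\Lambda'\cup\bigcup_{\beta\in\Lambda'}C_\beta$ has cardinality $\lambda$, so some
$\delta\in\Lambda$ lies outside it. Next choose $\beta\in\Lambda'\setminus C_\delta$.
Then $\beta\neq\delta$, $\delta\notin C_\beta$ and $\beta\notin C_\delta$.

\item \emph{Construction of $x$.}
Start with the point $x$ that equals $o^\beta$ on $F_\beta$, equals
$o^\delta\circ g^{-1}$ on $F_\delta$, and equals $e$ elsewhere. Then $x$ agrees with
$o^\beta$ on $J_\beta$, and $x\circ g$ agrees with $o^\delta$ on $J_\delta$. In case (a)
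this holds because all values are $e$. In case (b) it holds because
$F_\delta\cap J_\beta=F_\beta\cap J_\delta=\varnothing$.

Now go through the tests of $\TT_\beta$ and of $\TT_\delta$ in a well-ordering. Choose
from each a patch $u$ whose domain avoids $J_\beta\cup J_\delta$ and all domains chosen
earlier, as follows.
\begin{itemize}
\item For a test in $\TT_\beta$, let the domain avoid $F_\delta$ as well, and redefine
$x$ there as $u$.
\item For a test in $\TT_\delta$, let the domain avoid $F_\beta$ as well, and redefine
$x$ there as $u\circ g^{-1}$.
\end{itemize}
By the second step there are $\lambda$ admissible patches each time. Finally, $\cc$
coordinates in $I_1$ lie outside $J_\beta\cup J_\delta$ and the chosen domains. Redefine
$x$ on them so that its entries exhaust $K$. Then $x\in D$.

On $F_\beta$ only patches of $\Pi_\beta$ were inserted, so $x\in\Pi_\beta$. It passes all
tests in $\TT_\beta$ and was not changed on $J_\beta$. Hence $x\in Y_\beta$. In the same
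way $x\circ g\in Y_\delta$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Obstruction}
\begin{theorem}\label{thm:no}
Let $N(H)\neq H$.
\begin{enumerate}
\item $\Abfull$ is not a union of fewer than $\cc$ invariant, relatively Borel subsets
each of which has a Borel gauge fixing.
\item If $\cc>\aleph_1$, then $\Abfull$ has no pathwise Borel gauge fixing.
\end{enumerate}
By restriction, both assertions hold for every invariant set containing $\Abfull$.
\end{theorem}
\begin{proof}
For the first assertion, suppose that the sets $E_\iota=\Abfull\cap B_\iota$,
$\iota<\kappa$, form such a cover, with $B_\iota$ Borel in $\Ab$. Allowing repetitions,
we may assume that $\kappa<\cc$ is an infinite cardinal. Put $\lambda:=\kappa^+$ and
take a family of kind (a).
\begin{enumerate}
\item \emph{Reduction to one member of the cover.}
For each $\beta$ there is a $\iota$ such that $\Pi_\beta\cap\sigma^{-1}(B_\iota)$ is
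large. Otherwise, by Lemma \ref{lem:01}, the complements of these sets would have a
large intersection. It would meet $D$, although $\sigma(D)$ is covered by the $B_\iota$.
Consequently, one and the same $\iota$ serves for all $\beta$ in a set $\Lambda$ of
cardinality $\lambda^+$. Let $E:=E_\iota$, and let $s$ be its gauge fixing.

\item \emph{The function $f$.}
For $x\in D\cap\sigma^{-1}(E)$ choose $\qg$ with $s(\pi(\sigma(x)))=\sigma(x)\circ\qg$,
and put
\[
 f(x):=a\circ g_m\in\LG^r\setminus\{e\}.
\]
The element $g_m$ is unique up to left multiplication by $Z(K)=H=Z(a)$, so $f$ is well
defined. Fix $n\in N(H)\setminus H$. The connection $\sigma(x\circ n)=\sigma(x)\circ n$
has the same representative as $\sigma(x)$, and it is carried there by $n^{-1}\qg$. As
$n\notin Z(a)$, we get
\begin{equation}\label{eq:move}
 f(x\circ n)=a\circ(n^{-1}g_m)\neq f(x).
\end{equation}

\item \emph{Measurability of $f$.}
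For $\beta\in\Lambda$ let $D_\beta$ be the set of $x\in D\cap\Pi_\beta$ such that
$\sigma(x)\in E$ and $x_i=a$ for some $i\in F_\beta$. It is the intersection of $D$ with
a large set. If $x\in D_\beta$ and $i$ runs through $F_\beta$, then by \eqref{eq:phi} the
tuple $\varphi_i(s(\pi(\sigma(x))))$ takes the value $f(x)$, and no other value except
possibly $e$. So for $x\in D_\beta$ and open $O\subseteq\LG^r\setminus\{e\}$,
\begin{equation}\label{eq:read}
 f(x)\in O\quad\Longleftrightarrow\quad
 s(\pi(\sigma(x)))\in\bigcup_{i\in F_\beta}\varphi_i^{-1}(O).
\end{equation}
The union is open, so $f$ is Borel on $D_\beta$. By Lemma \ref{lem:01}, there is a large
$Y_\beta\subseteq\Pi_\beta$ such that $D\cap Y_\beta\subseteq D_\beta$ and $f$ has a
constant value $c_\beta$ on $D\cap Y_\beta$.

\item \emph{Conclusion.}
Take $\beta$ and $\delta$ from Lemma \ref{lem:glue}. The choice $g=e$ gives
$c_\beta=c_\delta$. The choice $g=n$ gives an $x$ with $f(x)=c_\beta$ and
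$f(x\circ n)=c_\delta$. This contradicts \eqref{eq:move}.
\end{enumerate}
For the second assertion take $\lambda=\aleph_1$ and a family of kind (b), which exists
since $\aleph_2\leq\cc$. Let $E=\Abfull$ and $\Lambda=\lambda^+$, and repeat steps 2 to 4.
The measurability of $s$ was used only in connection with \eqref{eq:read}. Now $F_\beta$
is a singleton, so the right-hand side of \eqref{eq:read} involves only $r$ parallel
transports. Hence it suffices that $s$ is pathwise Borel.
\end{proof}

\begin{example}
Let $\LG=SU(N)$. If $N(H)=H$, then $Z(H)\subseteq H=Z(Z(H))$, so $Z(H)$ is abelian.
Decomposing $\mathbb C^N$ into its joint eigenspaces shows that $H$ is conjugate to some
$S(U(n_1)\times\cdots\times U(n_l))$. Each of these groups is a Howe subgroup, and its
normalizer is obtained by adjoining the permutations of blocks of equal size. So the
trivial strata correspond to the partitions of $N$ into distinct parts.
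\end{example}

\section{The Lexicographic Gauge Fixing}\label{sec:lex}
We now construct a gauge fixing on all of $\Ab$ by lexicographic minimization, a device
familiar from the Jankov-von Neumann selection theorem.

Embed $\LG$ into some $\R^N$ and order it lexicographically. Every non-empty compact
subset of $\LG$ then has a least element. Enumerate $\hg=\{\ell_\xi\mid\xi<\cc\}$. For
$A\in\Ab$ define non-empty compact sets $R_\xi(A)\subseteq\LG$, $\xi\leq\cc$, as follows.
We set $R_0(A)=\LG$ and take intersections at limit ordinals. At step $\xi$, we let
$R_{\xi+1}(A)$ consist of those $g\in R_\xi(A)$ for which $g^{-1}h_A(\ell_\xi)g$ is
least. By construction, $R_\xi(A)$ is a right coset of
\[
 Z_\xi(A):=Z(\{h_A(\ell_\eta)\mid\eta<\xi\}).
\]

\begin{definition}
The \textbf{lexicographic gauge fixing} is given by $s_0(\pi(A)):=A^g$ with
$g\in R_{\cc}(A)$.
\end{definition}

By \eqref{eq:tree}, the set $\{A^g\mid g\in\LG\}$ depends only on $\pi(A)$, and its
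members are distinguished by their holonomies. We have selected the least of them, so
$s_0$ is well defined.

For $C\subseteq\cc$ we can also run the procedure using only the steps $\xi\in C$. Its
input is the family $\psi_C(A):=(h_A(\ell_\xi))_{\xi\in C}$, and it makes sense for every
input from $\LG^C$.

\begin{lemma}\label{lem:count}
If $C$ is countable, there is a Borel map $\rho_C:\LG^C\to\LG$ that assigns to each
input an element surviving all steps in $C$.
\end{lemma}
\begin{proof}
We use the Arsenin-Kunugui theorem \cite[Theorem 18.18]{Kechris}: a Borel subset of a
product of two Polish spaces with $\sigma$-compact vertical sections has a Borel
projection, over which it contains the graph of a Borel map.

The procedure is a countable well-ordered sequence of minimizations of continuous real
functions on $\LG^C\times\LG$. Suppose that the set $R\subseteq\LG^C\times\LG$ of pairs
surviving up to some stage is Borel, and let $u$ be the next function. The set of inputs
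for which the minimum of $u$ over the section of $R$ is at most $t$ is the projection of
$R\cap\{u\leq t\}$, hence Borel. So the minimum is a Borel function, and the next set of
surviving pairs is Borel. Limit stages are countable intersections. The final set is
therefore Borel with non-empty compact sections, and the theorem gives $\rho_C$.
\end{proof}

\begin{proposition}\label{prop:CH}
If $\cc=\aleph_1$, then $s_0$ is pathwise Baire.
\end{proposition}
\begin{proof}
Let $\gamma$ run from $p$ to $q$, and let $\gamma_p\gamma\gamma_q^{-1}=\ell_\xi$. The set
$C=\{\eta\mid\eta\leq\xi\}$ is countable, and
\[
 h_{s_0(\pi(A))}(\gamma)=b(\psi_C(A)),\qquad b(y):=\rho_C(y)^{-1}y_\xi\,\rho_C(y).
\]
The map $b$ is Borel and invariant under conjugation. It descends to a Borel map on the
compact metrizable space $\LG^C/\Ad$, because a subset with Borel preimage in $\LG^C$ is
both analytic and coanalytic. Finally, $\psi_C$ induces a continuous map
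$\AbGb\to\LG^C/\Ad$, and under it the preimages of Borel sets are Baire sets.
\end{proof}

Without any assumption on $\cc$ we still have

\begin{proposition}\label{prop:lusin}
The gauge fixing $s_0$ is Lusin measurable for every Radon measure $\nu$ on $\AbGb$.
That is, for each $\varepsilon>0$ its restriction to some compact set with complement of
measure less than $\varepsilon$ is continuous.
\end{proposition}
\begin{proof}
Averaging over $\Gb$ gives a Radon measure $\mu$ on $\Ab$ with $\pi_*\mu=\nu$. We show
that only countably many steps matter outside a $\mu$-null set.
\begin{enumerate}
\item \emph{A monotone function.}
Let $Q_1,Q_2,\ldots$ be the closures of the members of a countable base of $\LG$. A closed
subset of $\LG$ is determined by the $Q_j$ it misses. For $\xi\leq\cc$ put
\[
 U_{\xi,j}:=\{A\in\Ab\mid Z_\xi(A)\cap Q_j=\varnothing\},\qquad
 \theta(\xi):=\sum_j2^{-j}\mu(U_{\xi,j}).
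\]
The complement of $U_{\xi,j}$ is the projection of a closed subset of $\Ab\times Q_j$, so
$U_{\xi,j}$ is open. It increases with $\xi$. By compactness,
$U_{\xi,j}=\bigcup_{\eta<\xi}U_{\eta,j}$ for limit $\xi$. The Radon measure of an
increasing union of open sets is the supremum of their measures. Hence $\theta$ is
non-decreasing and continuous at limit ordinals.

\item \emph{The relevant steps.}
The set $C:=\{\xi<\cc\mid\theta(\xi+1)>\theta(\xi)\}$ is countable. For
$\zeta\in C\cup\{\cc\}$ let $\zeta':=\sup\{\eta+1\mid\eta\in C,\ \eta<\zeta\}$, where
$\sup\varnothing=0$. By transfinite induction, $\theta$ is constant on $[\zeta',\zeta]$.
So all the sets $U_{\zeta,j}\setminus U_{\zeta',j}$ are null. Let $X$ be the complement
of their countable union. For $A\in X$ we have $Z_{\zeta'}(A)=Z_\zeta(A)$, and therefore
$R_{\zeta'}(A)=R_\zeta(A)$, for all $\zeta\in C\cup\{\cc\}$.

Every step outside $C$ lies in one of the intervals $[\zeta',\zeta)$, so it removes
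nothing when $A\in X$. Consequently
\[
 s_0(\pi(A))=A^{\rho_C(\psi_C(A))}\qquad\text{for all }A\in X .
\]

\item \emph{Continuity on a compact set.}
By Lusin's theorem, there is a compact $X'\subseteq X$ with
$\mu(\Ab\setminus X')<\varepsilon$ on which the Borel map $\rho_C\circ\psi_C$ is
continuous. Since $(A,g)\mapsto A^g$ is continuous, $s_0\circ\pi$ is continuous on $X'$.
As $X'\to\pi(X')$ is a quotient map, $s_0$ is continuous on $\pi(X')$. Moreover,
$\nu(\pi(X'))\geq\mu(X')$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Measurable sections between non-metrizable compact spaces have been studied before.
Counterexamples were given by Losert \cite{Losert} and Talagrand \cite{Talagrand}. Graf
and M\"agerl \cite{GM} showed that continuous epimorphisms of compact groups have Baire
sections, and Banakh \cite{Banakh} tied a selection problem for the split interval to the
continuum hypothesis. We do not use these results.
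\end{remark}

\section{Almost Global Triviality for Arbitrary Radon Measures}\label{sec:radon}
The triangulation used in \cite{F} removes sets of Haar measure zero. For a general
measure we cut along sets adapted to that measure.

\begin{proposition}\label{prop:radon}
Let $\mu$ be a Radon measure on $\Ab$ and $H$ a Howe subgroup. Every point of $\AbH$ lies
in a local trivialization $U$ that is dense in $\AbH$ and satisfies
$\mu(\AbH\setminus U)=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:triv}, $W:=\pi(\AbH)$ is a Borel set. Let $\nu:=\pi_*\mu$. All
topological terms below refer to $W$. Call an open subset of $W$ \emph{good} if its
preimage is trivial. By Lemma \ref{lem:chi}, open subsets of good sets and disjoint unions
of good sets are good.
\begin{enumerate}
\item Each $w\in W$ has a good neighbourhood $V_w$ with null boundary. To see this, take a
continuous $u:W\to[0,1]$ with $u(w)=1$ that vanishes outside a good set. Put
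$V_w:=\{u>t\}$ for some $t\in(0,1)$ with $\nu(\{u=t\})=0$.
\item Let $w_0$ be the image of the given point. Since $W$ is $\sigma$-compact up to a
null set, there are $w_1,w_2,\ldots$ such that the $V_{w_j}$ cover $W$ up to a null set.
The sets $V_{w_j}\setminus\bigcup_{i<j}\overline{V_{w_i}}$, $j\geq0$, are good and
pairwise disjoint. Their union contains $w_0$ and is conull in $W$.
\item Extend them to a maximal family of pairwise disjoint good sets. Its union $V$ is
good, dense and conull. As $\pi$ is open, $U:=\pi^{-1}(V)$ has the required properties.
\qedhere
\end{enumerate}
\end{proof}

The regularity of $\mu$ cannot be dropped.

\begin{proposition}\label{prop:nonradon}
If $N(H)\neq H$, there is a Borel probability measure on $\AbH$ for which every local
trivialization is a null set.
\end{proposition}
\begin{proof}
With the notation of Section \ref{ssec:setup}, take $\Pi=L^I$ with base point $(e)_i$ and
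$\lambda=\aleph_1$. Give a Borel set $B\subseteq\Ab$ measure $1$ if $\sigma^{-1}(B)$ is
large, and measure $0$ otherwise. By Lemma \ref{lem:01}, this is a probability measure.
It is carried by $\AbH$, since $\sigma(x)\in\AbH$ as soon as some $x_i$ equals $a$.

Suppose that a local trivialization has measure $1$, and take $\chi$ from Lemma
\ref{lem:chi}. Then $\chi\circ\sigma$ is defined and has a constant value $Hg$ on a large
set $Y$. For $n\in N(H)$ the set $Y\circ n^{-1}$ is large too, so it meets $Y$. This gives
$Hgn=Hg$. Thus $H\subseteq N(H)\subseteq g^{-1}Hg$, which forces $N(H)=H$.
\end{proof}

\section{Non-Triviality of $(\LG^k)_{\gen}$}\label{sec:finite}
In this section $\LG$ is connected and non-abelian. The set $(\LG^k)_\gen$ of tuples with
centralizer $Z$ is a principal bundle with group $Z\backslash\LG$. It is empty for $k=1$,
since every element lies in a maximal torus. So let $k\geq2$. An invariant open subset is
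trivial iff it has a continuous equivariant map to $Z\backslash\LG$. Let $N_k(\LG)$ be the
least number of trivial open sets that cover $(\LG^k)_\gen$. This is the genus of the
bundle in the sense of Schwarz \cite{Schwarz}.

\begin{theorem}\label{thm:finite}
For $k\geq2$ we have $k-1\leq N_k(\LG)\leq k\dim\LG$. Moreover, $N_k(\LG)=1$ iff $k=2$ and
$\LG$ is a direct product of copies of $U(1)$, $SU(2)$ and $SO(3)$.
\end{theorem}

\subsection{Codimension Estimate}
We start with an estimate of the kind used in \cite{F,FLR,GLR}. Let $S$ be a compact
connected simple Lie group with trivial center and Lie algebra $\fs$. Let
$E_k(S)\subseteq\fs^k$ be the open set of tuples with trivial stabilizer. Let $c$ be the
least codimension of the fixed space $\fs^g$ of an element $g\neq e$ of $S$.

\begin{lemma}\label{lem:codim}
\begin{enumerate}
\item We have $c\geq2\operatorname{rank}S$, and $c\geq6$ in type $G_2$.
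\item $E_k(S)$ is non-empty and $(c(k-1)-2)$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Put $g\neq e$ into a maximal torus. The codimension of $\fs^g$ is the number of
roots that are nontrivial on $g$. These roots come in opposite pairs and span a subspace
$V\neq0$. Let $\alpha$ be one of them, and let $\alpha'$ be a root outside $V$. Then
$\alpha'$ is trivial on $g$. So the reflection of $\alpha$ in $\alpha'$ is nontrivial on
$g$ and lies in $V$, which implies $\alpha\perp\alpha'$. Since the root system is
irreducible, $V$ is the whole space. This proves the first bound. In type $G_2$,
codimension $4$ would leave a plane root subsystem with $8$ elements. It would be of type
$B_2$, but the angle $\pi/4$ does not occur in $G_2$.
\item A nontrivial stabilizer contains an element $g\neq e$ of finite order, and these
elements fall into countably many conjugacy classes. So the complement of $E_k(S)$ is the
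union of the images of countably many smooth maps $(\fs^g)^k\times_{Z_S(g)}S\to\fs^k$.
Their domains have dimension at most $k\dim\fs-c(k-1)$. By Sard's theorem, almost every
translate of a smooth map from a disc of dimension less than $c(k-1)$ to $\fs^k$ avoids
these images. Thus $E_k(S)$ is non-empty. A smooth sphere in $E_k(S)$ of dimension at most
$c(k-1)-2$ can be contracted by filling it in $\fs^k$ and applying a small such
translation.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
\begin{proof}
\begin{enumerate}
\item \emph{Upper bound.}
The base is a manifold of dimension $d<k\dim\LG$. Every open cover of it has an open
refinement that splits into $d+1$ families of pairwise disjoint sets. If we start from a
cover by trivializations, the bundle is trivial over the union of each family.

\item \emph{Reduction to a simple factor.}
The group $Z\backslash\LG$ is a product of simple groups with trivial center. Let $S$ be
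any one of them. Choose an invariant norm on the Lie algebra of $\LG$ and an
$\varepsilon>0$ such that $\exp$ is injective on the ball of radius $2\varepsilon$. For
each other factor $S'$ choose a tuple in $E_k(S')$, so small that the sum $Y$ of these
tuples has norm less than $\varepsilon$. The map
\[
 X\longmapsto\bigl(\exp(\varepsilon X_j/\|X\|+Y_j)\bigr)_{j=1,\ldots,k}
\]
is $S$-equivariant and sends $E_k(S)$ into $(\LG^k)_\gen$. Indeed, an element of $\LG$ that
centralizes the image fixes $X$ and $Y$, and is therefore central. Hence the principal
$S$-bundle $E_k(S)$ is covered by $N:=N_k(\LG)$ trivial open sets.

\item \emph{Lower bound.}
A characteristic class of positive degree vanishes over each of these $N$ sets, so its
$N$-th power vanishes; this is the cup-length argument of \cite{Schwarz}. On the other
hand, the classifying map $E_k(S)/S\to BS$ has homotopy fibre $E_k(S)$. By Lemma
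\ref{lem:codim}, it is injective on cohomology in degrees less than $c(k-1)$.

For $S=SO(3)$ no power of $w_2\in H^2(BS;\Z_2)$ vanishes, so $2N\geq2(k-1)$. For any $S$,
the Killing form gives a non-zero class of degree $4$ in the polynomial ring
$H^*(BS;\R)$. Therefore
\begin{equation}\label{eq:cup}
 4N\geq c(k-1).
\end{equation}
If $S$ has rank at least two, then $c\geq4$. So $N\geq k-1$ in all cases.

\item \emph{The case $k=2$.}
If some factor $S$ has rank at least three or type $G_2$, then $c\geq6$, and
\eqref{eq:cup} gives $N\geq2$. If $S$ has type $A_2$ or $B_2$, then $E_2(S)$ is simply
connected, whereas $S$ has fundamental group $\Z_3$ or $\Z_2$. So $E_2(S)$ is not a
product with factor $S$, and again $N\geq2$. The groups all of whose simple factors have
rank one are settled by Proposition \ref{prop:rank1}.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}
Our results combine into the following statement, which is the same for every $M$ and every
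smoothness class of paths.

\begin{theorem}\label{thm:main}
Let $\LG$ be a compact Lie group and $H$ a Howe subgroup.
\begin{enumerate}
\item $\AbH$ is globally trivial iff it has a Borel gauge fixing iff $N(H)=H$. In
particular, $\Abgen$ is trivial iff $\LG$ is abelian.
\item If $N(H)\neq H$, the least number of local trivializations covering $\AbH$ is $\cc$.
So is the least number of invariant Borel subsets with Borel gauge fixings that cover
$\AbH$, and likewise for the subspace $\Abfull$. In particular, $\Abirr$ has no Borel gauge
fixing for non-abelian $\LG$.
\item If $N(H)\neq H$, then $\AbH$ has a pathwise Borel gauge fixing iff it has a pathwise
Baire gauge fixing iff $\cc=\aleph_1$.
\item For every Radon measure on $\Ab$, the stratum $\AbH$ is covered by local
trivializations that are dense and conull in it. Moreover, $\Ab$ has a gauge fixing that is
Lusin measurable for all Radon measures on $\AbGb$.
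\item If $\LG$ is connected and non-abelian and $k\geq2$, then $(\LG^k)_\gen$ is trivial
iff $k=2$ and $\LG$ is a direct product of copies of $U(1)$, $SU(2)$ and $SO(3)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items follow from Proposition \ref{prop:triv} and Theorem \ref{thm:no}(1).
The third follows from Theorem \ref{thm:no}(2) and Proposition \ref{prop:CH}. The fourth
consists of Propositions \ref{prop:radon} and \ref{prop:lusin}, and the fifth is part of
Theorem \ref{thm:finite}.
\end{proof}

There are thus two obstructions to gauge fixing for generalized connections. The first is
homotopical. For connected groups it appears on a graph with three loops, and it disappears
once discontinuities are allowed. The second is invisible on every finite graph and
persists for Borel gauge fixings. Finite non-abelian groups separate the two: all bundles
$(\LG^k)_\gen$ are then finite and hence trivial, while $\Abgen$ still needs continuum many
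trivializations.

Neither obstruction affects integration. Every state on the algebra of continuous functions
on $\AbGb$ is given by a Radon measure, and by Proposition \ref{prop:lusin} the same gauge
fixing $s_0$ is measurable for all of them.

\appendix
\section{Pairs in Groups with Simple Factors of Rank One}
We identify $SU(2)$ with the unit quaternions. Conjugation rotates the imaginary parts.

\begin{proposition}\label{prop:rank1}
Let $\LG$ be a compact connected Lie group all of whose simple factors have rank one. Then
$(\LG^2)_\gen$ is trivial iff $\LG$ is a direct product of copies of $U(1)$, $SU(2)$ and
$SO(3)$.
\end{proposition}

The bundle belonging to a direct product of groups is the product of the bundles of the
factors, and these are non-empty. So it is trivial iff the bundle of each factor is
trivial.

\subsection{The Trivial Cases}
For $U(1)$ there is nothing to prove. For $SU(2)$ and $SO(3)$ it suffices to assign to each
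generic pair, continuously and equivariantly, two linearly independent vectors in $\R^3$.
Orthonormalizing them gives an oriented frame, that is, an equivariant map to $SO(3)$. For
$SU(2)$ the two imaginary parts serve; this case is already in \cite[Appendix B]{F}.

Consider a generic pair in $SO(3)$ and lift it to unit quaternions $P,Q$. Write
\[
 P=x+\vec a,\qquad Q=y+\vec b,\qquad PQ=z+\vec c .
\]
The pair does not lie in a maximal torus, so $\vec a$ and $\vec b$ are independent. Since
$\vec c=x\vec b+y\vec a+\vec a\times\vec b$, the three vectors form a basis. At most one of
$x,y,z$ vanishes. Otherwise the group generated by the pair would be generated by two half
turns, and these commute with the half turn about a common perpendicular of their axes.

The vectors
\[
 x\vec a+y\vec b+z\vec c\qquad\text{and}\qquad x\vec a-y\vec b
\]
do not depend on the signs of $P$ and $Q$, and they are continuous and equivariant. They
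are independent because $(x,y,z)\times(x,-y,0)=(yz,xz,-2xy)\neq0$. This proves one
direction of Proposition \ref{prop:rank1}.

\subsection{The Nontrivial Cases}
Write $\LG=(\mathbb T\times SU(2)^n)/\Delta$, where $\mathbb T$ is a torus and
$\Delta\subseteq\mathbb T\times\{\pm1\}^n$ is a finite subgroup meeting $\mathbb T$
trivially. Let $\epsilon_l$ be the element with entry $-1$ in the $l$-th factor $SU(2)$ and
$1$ elsewhere. If $\epsilon_l\in\Delta$, that factor splits off as a direct factor $SO(3)$.
After removing such factors we may assume that no $\epsilon_l$ lies in $\Delta$. If now
$\Delta$ is trivial, the group is a product of the stated form.

So let $d=(d_0,d_1,\ldots,d_n)\in\Delta$ be nontrivial. Then
$F:=\{l\geq1\mid d_l=-1\}$ is non-empty. We show that $(\LG^2)_\gen$ is nontrivial by
pulling it back to a two-torus.
\begin{enumerate}
\item \emph{A family in $SU(2)^2$.}
For $(s,t)\in\R^2$ put $x=\sin\pi s$, $y=\sin\pi t$, $z=\sin\pi(s+t)$ and
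\[
 P(s,t):=\frac{x+\I}{|x+\I|},\qquad
 Q(s,t):=\frac{y+(xy-z)\I+\J}{|y+(xy-z)\I+\J|}.
\]
The imaginary parts of $P$ and $Q$ are always independent. The real parts of $P$, $Q$ and
$PQ$ are positive multiples of $x$, $y$ and $z$. Two of them vanish only for
$(s,t)\in\Z^2$. Moreover,
\begin{equation}\label{eq:shift}
 (P,Q)(s+1,t)=(-P,Q)(s,t)\circ\J,\qquad (P,Q)(s,t+1)=(P,-Q)(s,t)\circ\I .
\end{equation}

\item \emph{A family in $\LG^2$.}
Let $(P_l,Q_l)(s,t)$ be $(P,Q)(s-l/n,t)$ for $l\in F$, and the constant
$(P,Q)(\frac14,\frac14)$ for $l\notin F$. At each $(s,t)$ there is at most one $l$ for which
two of $P_l$, $Q_l$, $P_lQ_l$ have real part zero. Choose a one-parameter subgroup $\tau$ of
$\mathbb T$ with $\tau(1)=d_0$, and put
\[
 \Phi(s,t):=\bigl([\tau(s),P_1,\ldots,P_n],\ [\tau(t),Q_1,\ldots,Q_n]\bigr)\in\LG^2 .
\]
Let $g_{\I}$ and $g_{\J}$ be the elements of $\LG$ with entry $\I$, respectively $\J$, at
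the places in $F$ and $1$ elsewhere. Since $d\in\Delta$, \eqref{eq:shift} gives
\begin{equation}\label{eq:shift2}
 \Phi(s+1,t)=\Phi(s,t)\circ g_{\J},\qquad\Phi(s,t+1)=\Phi(s,t)\circ g_{\I} .
\end{equation}

\item \emph{$\Phi(s,t)$ is generic.}
Let $[g_0,g_1,\ldots,g_n]$ centralize it. Then there are $d',d''\in\Delta$ with trivial
$\mathbb T$-components such that $P_l\circ g_l=d'_lP_l$ and $Q_l\circ g_l=d''_lQ_l$ for all
$l$. If $(d'_l,d''_l)\neq(1,1)$, then two of $P_l$, $Q_l$, $P_lQ_l$ are conjugate to their
negatives and so have real part zero. This happens for at most one $l$. As no $\epsilon_l$
lies in $\Delta$, both $d'$ and $d''$ are trivial. Hence $g_l$ commutes with $P_l$ and
$Q_l$, and $g_l=\pm1$ for all $l\geq1$.

\item \emph{The obstruction.}
Suppose there were a continuous equivariant map from $(\LG^2)_\gen$ to
$Z\backslash\LG=SO(3)^n$. Compose it with $\Phi$, take a component with index in $F$, and
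lift the result to a continuous map $\Psi:\R^2\to SU(2)$. By \eqref{eq:shift2},
\[
 \Psi(s+1,t)=\eta_1\Psi(s,t)\,\J,\qquad\Psi(s,t+1)=\eta_2\Psi(s,t)\,\I
\]
with signs $\eta_1,\eta_2$, which are constant by continuity. Computing $\Psi(1,1)$ in both
orders gives $\I\J=\J\I$, a contradiction.
\end{enumerate}
This completes the proof of Proposition \ref{prop:rank1}.\qed

\end{document}
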